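# Recognizers of regular series-parallel grammars: the exponent is 5/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozga, Iosif and Zuleger proved that the language of a regular grammar of size $n$ for series-parallel graphs is recognized by an algebra with $2^{O(n^9)}$ elements. They also gave a lower bound with a nearly quadratic exponent. We improve the upper bound to $2^{O(n^{5/2}\log^2 n)}$ and the lower bound to $2^{\Omega(n^{5/2})}$. The worst-case size of the minimal recognizer is therefore $2^{n^{5/2+o(1)}}$.

## 1. Introduction

Series-parallel (SP) graphs are built from single labelled edges, called *bridges*, by serial composition $\circ$ and parallel composition $\parallel$. A *recognizer* of a set $L$ of SP-graphs is a finite algebra $A$ with a homomorphism $h$ from the algebra of SP-graphs to $A$ such that $L=h^{-1}(h(L))$.

A *regular grammar* [1, 2] has nonterminals $\mathcal P\uplus\mathcal S$, some of which are axioms, and a set $\mathcal R$ of rules of the following forms. Here $p,p_i\in\mathcal P$, $s,s_i\in\mathcal S$, and $c$ is an edge label.

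- (A) $p\to p\parallel s^{\parallel \ell}$, where $\ell\ge1$ is the *period* of the rule.
- (B) $p\to s_1\parallel\dots\parallel s_k$, where $k\ge2$ and repetitions are allowed.
- (C), (D) $s\to p\circ s_1$ and $s\to p_1\circ p_2$.
- (E), (F) $p\to c$ and $s\to c$.

As in [2], the *size* of a grammar is the number of symbols in its rules, with $s^{\parallel\ell}$ written as $\ell$ copies of $s$. Every nonterminal is assumed to occur in a rule. Let $f(n)$ be the largest cardinality of a minimal recognizer for the language of a regular grammar of size at most $n$.

**Previous results.** Bozga, Iosif and Zuleger first proved a doubly exponential upper bound [1]. In [2, Theorem 2 and Corollary 1] they improved it to $2^{O(|\mathcal P||\mathcal S|^3|\mathcal R|^3\theta^2)}$, where $\theta$ is the largest size of a right-hand side, and deduced $f(n)\le2^{O(n^9)}$. They also gave grammars with $O(m\log m)$ rules of bounded size that need $2^{m^2}$ elements [2, Proposition 3]. This yields $f(n)\ge 2^{\Omega(n^2/\log^2n)}$. I know of no later improvement.

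**New results.**

**Theorem 1.** We have
$$2^{\Omega(n^{5/2})}\le f(n)\le 2^{O(n^{5/2}\log^2 n)}.$$
The lower bound holds with two edge labels and all periods equal to 3. If all periods equal 1, the worst case is $2^{\Theta(n^2)}$.

In particular, the bound $2^{O(n^2)}$ familiar from word automata fails for SP-graphs.

**Corollary 2.** Put $t(n)=2^{O(n^{5/2}\log^2n)}$.

1. A recognizer for a regular grammar $\Gamma$ of size $n$ can be built in time $t(n)$.
2. For any grammar $\Gamma'$, the inclusion $L(\Gamma')\subseteq L(\Gamma)$ is decidable in time $\mathrm{poly}(\mathrm{size}(\Gamma'))\cdot t(n)$.
3. Emptiness of the intersection of regular grammars of total size $n$ is decidable in time $t(n)$.

**The logarithmic factors.** Let $\tau(n)$ be the least positive integer with the following property: for every $k\geq1$, every $k$-edge-connected multigraph on at most $n$ vertices has a spanning tree containing at most a $\tau(n)/k$ fraction of the edges of each cut. We actually prove
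$$f(n)\le 2^{O(\tau(n)\,n^{5/2}\log n)}.\tag{1}$$
Theorem 1 uses only $\tau(n)=O(\log n)$, which follows from [3]. One may instead use $\tau(n)\le(\log\log n)^{O(1)}$ from [4]. The recent preprint [5] states $\tau(n)=O(1)$, which leaves a single factor $\log n$ between the two exponents. We do not close this remaining gap.

**Method and credit.** We describe parallel compositions by a variant of the profiles of [1, 2], and Lemma 4 is a version of a cut-off in [2]. The main new step is a bound of $O(\tau(n)n^{3/2})$ on the size of certain *critical* set families. Its proof uses the double counting of Kővári, Sós and Turán [6], hypergraph trimming as in Frank, Király and Kriesell [7], Goddyn's idea that thin trees yield orientations with prescribed residues [8], and covering arguments from the geometry of numbers (compare [9]).

We use the following standard facts. For the first three see [10].

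- **Mendelsohn–Dulmage.** In a bipartite graph, if a set $U$ on one side and a set $U'$ on the other are each covered by a matching, then one matching covers $U\cup U'$.
- **Flows.** For a multigraph $G$, let $\Phi(G)=\sum_{bb'\in E(G)}[-1,1](e_b-e_{b'})$, where the $e_b$ are unit vectors. Then $x\in\Phi(G)$ if and only if $\sum_bx_b=0$ and, for every vertex set $S$, the sum $\sum_{b\in S}x_b$ is at most the number of edges leaving $S$. We also use integrality of bipartite flows.
- **Rado's theorem with matroid union.** Consider matroids with rank functions $r_h$ on a set $\biguplus_{i\in I}\mathcal E_i$. Among unions of one independent set from each matroid that meet every $\mathcal E_i$ at most once, the largest size is
$$\min\Big(|I\setminus I'|+\Big|\bigcup_{i\in I'}\mathcal E_i\setminus F\Big|+\sum_h r_h(F)\Big),\tag{2}$$
where $I'\subseteq I$ and $F\subseteq\bigcup_{i\in I'}\mathcal E_i$.
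- **Zero sums.** Any $m$ integers have a nonempty subcollection whose sum is divisible by $m$.

## 2. From grammars to assignments

A *system* consists of a finite set $X$ of *counters*, each with an integer period $\pi_b\ge1$, and a disjoint finite set $Z$ of *slots*. Its *weight* is $|Z|+\sum_{b\in X}\pi_b$.

A *family* is a finite indexed collection $(A_i)_{i\in I}$ of subsets of $X\cup Z$. We refer to it by its index set $I$. An *assignment* of $I$ is a map $g$ with $g(i)\in A_i$ that uses each slot at most once. Its *value* is the pair consisting of the set of slots used and the residue vector
$$\big(|g^{-1}(b)|\bmod\pi_b\big)_{b\in X}.$$
Two assignments of the same family are *equivalent* if they have the same value. Let $\mathrm{Val}(I)$ be the set of all values. Then
$$\mathrm{Val}(I\uplus I')=\{(U\cup U',r+r') : (U,r)\in\mathrm{Val}(I),\ (U',r')\in\mathrm{Val}(I'),\ U\cap U'=\emptyset\}.\tag{3}$$

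We use the standard decompositions of SP-graphs (see [2, Section 2]). Every SP-graph is a parallel composition of a unique multiset of *components*, each a bridge or a serial composition. It is also a serial composition of a unique sequence of *atoms*, each a bridge or a parallel composition.

Fix a regular grammar of size $n$, and write $L(x)$ for the language of a nonterminal or label $x$. A graph in $L(s)$, $s\in\mathcal S$, has one component. A graph in $L(p)$, $p\in\mathcal P$, is an atom.

Associate a system with each $p\in\mathcal P$:

- Each rule $p\to p\parallel s^{\parallel\ell}$ gives a counter with period $\ell$ and *symbol* $s$.
- Each occurrence of a nonterminal or label on the right of a rule (B) or (E) for $p$ gives a slot with that symbol.

The weights $n_p$ of these systems satisfy $\sum_pn_p\le n$.

For a graph $G$ with components $(G_i)_{i\in I}$, let $A_i$ consist of the counters and slots whose symbol $x$ satisfies $G_i\in L(x)$. Put $\sigma_p(G)=\mathrm{Val}(I)$. A derivation from $p$ rewrites $p$ by some rules (A) and then by one rule (B) or (E). Hence
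$$G\in L(p)\iff (U,0)\in\sigma_p(G)\text{ for the slot set }U\text{ of some rule (B) or (E) for }p.\tag{4}$$

**Lemma 3.** If $\sigma_p$ takes $N_p$ distinct values, the language has a recognizer with at most $2^{(n+1)^2}\prod_pN_p$ elements.

*Proof.* For an atom $G$, define a relation $\rho(G)$ on $\mathcal P\cup\mathcal S\cup\{\bot\}$. It consists of the pairs $(x,\bot)$ with $x$ a nonterminal and $G\in L(x)$, and the pairs $(s,x)$ such that some rule $s\to p\circ x$ has $G\in L(p)$. For a general graph, let $\rho(G)$ be the composition of the relations of its atoms. Induction on the number of atoms gives
$$G\in L(x)\iff(x,\bot)\in\rho(G).$$
Thus the *profile* $h(G)=(\rho(G),(\sigma_p(G))_p)$ determines membership in the language.

It remains to show that $h(G)$ and $h(H)$ determine the profiles of both compositions.

The relation $\rho(G\circ H)$ is the composition of $\rho(G)$ and $\rho(H)$. The graph $G\circ H$ has one component and is not a bridge, so this relation determines every $\sigma_p(G\circ H)$.

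The sets $\sigma_p(G\parallel H)$ are given by (3). The graph $G\parallel H$ is an atom lying in no $L(s)$, so by (4) these sets determine $\rho(G\parallel H)$. Hence the profiles form a recognizer. ∎

## 3. The lower bounds

Let $q\ge3$ be a power of 3. Let $X$ be the set of $q^2$ non-vertical lines of the plane $\mathbb F_q^2$, let $\Omega$ be its set of points, and let $Y$ be a further set of $q^2$ elements. Identify $X\uplus\Omega\uplus Y$ with $\{1,\dots,3q^2\}$. Consider the regular grammar with labels $0,1$, axiom $p$, and rules
$$p_0\to0\mid1,\qquad p_1\to1,\qquad t\to0\mid1\mid p_0\circ t,$$
$$s_1\to p_1\circ t,\qquad s_{v+1}\to p_0\circ s_v\quad(1\le v<3q^2),$$
$$p\to p\parallel s_\ell^{\parallel3}\quad(\ell\in X),\qquad p\to\big\Vert_{v\in\Omega\cup Y}\,s_v .$$
Its size is $O(q^2)$. The system of $p$ has counters $X$, all of period 3, and slots $\Omega\cup Y$.

For $A\subseteq\{1,\dots,3q^2\}$, let $W(A)$ be the path labelled by the characteristic word of $A$ followed by $0$. Then $W(A)\in L(s_v)$ if and only if $v\in A$.

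There are $q^5$ triples $(\ell,z,y)$ with $\ell\in X$, $z\in\ell$ and $y\in Y$. For each set $E$ of such triples, put
$$G_E=\big\Vert_{\ell\in X,\ z\in\ell}\ W\big(\{\ell,z\}\cup\{y:(\ell,z,y)\in E\}\big).$$
Fix a triple $(\ell_0,z_0,y_0)$, and put
$$U=(\ell_0\setminus\{z_0\})\cup\{y_0\},\qquad H=\big\Vert_{v\in(\Omega\cup Y)\setminus U}\,W(\{v\}).$$
We claim that $G_E\parallel H\in L(p)$ if and only if $(\ell_0,z_0,y_0)\in E$.

Consider an accepting assignment as in (4). The components of $H$ fill the slots outside $U$, so components of $G_E$ fill $U$. Each line $\ell$ has $q$ components, and those not placed in slots go to the counter $\ell$. Since $3\mid q$, the number placed in slots is a multiple of 3.

If $\ell\ne\ell_0$, the components of $\ell$ can use at most two slots of $U$, namely $y_0$ and a point of $\ell\cap\ell_0$. So they use none. The $q$ slots of $U$ are therefore filled by the $q$ components of $\ell_0$. The only slot of $U$ that the component $(\ell_0,z_0)$ could take is $y_0$. Hence $(\ell_0,z_0,y_0)\in E$.

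Conversely, suppose this triple is in $E$. Send $(\ell_0,z_0)$ to $y_0$, every other $(\ell_0,z)$ to $z$, and the remaining components of $G_E$ to their lines. Together with the forced assignment of $H$, this is accepting.

So any recognizer maps the graphs $G_E$ to pairwise distinct elements, and has at least $2^{q^5}$ elements. Taking $q=\Theta(\sqrt n)$ gives $f(n)\ge2^{\Omega(n^{5/2})}$.

For the last statement of Theorem 1, omit the rules (A). For $E\subseteq\Omega\times Y$ use the graphs $\Vert_{z\in\Omega}W(\{z\}\cup\{y:(z,y)\in E\})$. The choice $U=(\Omega\setminus\{z_0\})\cup\{y_0\}$ now tests whether $(z_0,y_0)\in E$. This gives $2^{q^4}=2^{\Omega(n^2)}$ elements.

## 4. Reducing the upper bound to critical families

From now on fix a system of weight at most $n$, where $n\ge2$, and write $\tau=\tau(n)$. We bound the number of sets $\mathrm{Val}(I)$.

**Lemma 4.** If a counter $a$ lies in at least $\pi_an$ sets of a family, then some $\pi_a$ of these sets can be deleted without changing $\mathrm{Val}$.

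*Proof.* By (3) it suffices to treat the subfamily $J$ of sets containing $a$. Create one *place* for each slot and $\pi_a\pi_b$ places for each counter $b\ne a$. There are at most $\pi_a(n-\pi_a)$ places. Join $i\in J$ to the places of the elements of $A_i$.

A matching in this graph defines an assignment, by sending unmatched indices to $a$. Every value arises in this way, because moving $\pi_a\pi_b$ indices from $b$ to $a$ preserves the value. The value depends only on the set of covered places and on $|J|\bmod\pi_a$.

Let $J_0$ be the set of indices covered by a maximum matching. By Mendelsohn–Dulmage, any matchable set of places is covered by a matching that also covers $J_0$. By maximality, that matching covers no other index. So every matchable set of places can be matched into $J_0$, and we may delete any $\pi_a$ indices outside $J_0$. There are at least $\pi_a^2$ such indices. ∎

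Call a family $J$ *critical* if every $j\in J$ has a *witness*: an assignment $g_j$ of $J\setminus\{j\}$ such that no assignment equivalent to $g_j$ uses an element of $A_j$. Subfamilies of critical families are critical, as one sees by restricting the witnesses.

**Theorem 5.** Every critical family has $O(\tau n^{3/2})$ members.

We prove this in Sections 5–7. First we deduce the main results.

*Proof of (1).* Consider a nonempty set of the form $\mathrm{Val}(I)$, and choose a family realizing it with $\sum_i|A_i|$ minimum. No $A_i$ is empty. By Lemma 4, the counters contribute at most $\sum_a\pi_an\le n^2$ to this sum.

For a slot $y$, we show that $J=\{j:y\in A_j\}$ is critical. Let $j\in J$. By minimality, removing $y$ from $A_j$ destroys some value. Thus there is an assignment $g$ of $I$ such that every equivalent assignment sends $j$ to $y$. Let $g_j$ be the restriction of $g$ to $J\setminus\{j\}$. It does not use $y$.

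Suppose $g'$ is equivalent to $g_j$ and $g'(i)\in A_j$ for some $i$. Replace $g$ by $g'$ on $J\setminus\{j\}$, and swap the images of $i$ and $j$. The result is equivalent to $g$ and does not send $j$ to $y$, a contradiction. So $g_j$ is a witness.

Theorem 5 now gives $\sum_i|A_i|=O(\tau n^{5/2})$. The family can be written as a word of length $O(\tau n^{5/2})$ over $n+1$ letters, one of them a separator. Hence there are $2^{O(\tau n^{5/2}\log n)}$ sets $\mathrm{Val}(I)$.

Apply this to the system of each nonterminal $p$, with weight bound $n_p+2$. For a grammar of size $n$ we have $\sum_p(n_p+2)^{5/2}=O(n^{5/2})$, so Lemma 3 gives (1). ∎

*The upper bound when all periods equal 1.* For the subfamily of sets containing a counter, the values are just the matchable sets of slots. As in Lemma 4, at most $n$ of these sets suffice. If $\mathrm{Val}(I)\ne\emptyset$, at most $n$ sets contain no counter. So there are $2^{O(n^2)}$ sets $\mathrm{Val}(I)$, and Lemma 3 gives a recognizer of size $2^{O(n^2)}$. ∎

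*Proof of Corollary 2.* A system of weight $n$ has at most $2^n$ values. So a profile can be stored, and either operation computed, in time $2^{O(n)}$. Closing the profiles of the bridges under the two operations builds the recognizer. For intersection, do the same with tuples of profiles.

For inclusion, introduce a nonterminal for each subterm of a rule of $\Gamma'$. Compute the sets $h(L(x))$ for all nonterminals $x$ by least fixed-point iteration, and check that the axioms yield only accepting profiles. This takes time polynomial in the sizes of $\Gamma'$ and the recognizer. ∎

*Remark.* Lemma 4 only deletes sets, and at most $2^{|\mathcal S|}+|\mathcal R|$ different sets $A_i$ arise from graphs. So Lemmas 3 and 4 alone give the bound $2^{O(n^2(|\mathcal S|+\log|\mathcal R|))}$ when $\mathcal S\neq\emptyset$. Since $n=O(|\mathcal R|\theta)$, this also subsumes the multi-parameter bound of [2].

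## 5. A covering lemma

In Sections 5–7 write $B_i=A_i\cap X$, and assume that all $B_i$ are nonempty. Let $\Delta(B)$ be the convex hull of $\{e_b:b\in B\}$, and put
$$P(I)=\sum_{i\in I}\Delta(B_i).$$
By flow integrality, the integer points of $P(I)$ are exactly the vectors $(|g^{-1}(b)|)_b$ of the assignments $g$ that use only counters.

Let $R(I)\subseteq\prod_b\mathbb Z/\pi_b\mathbb Z$ be the set of residues of these points. Since $R(I\uplus I')=R(I)+R(I')$, a translation preserving $R(I)$ also preserves $R$ of every larger family.

For nonempty $C\subseteq X$ and $a\in C$, put
$$\pi_C=\min_{b\in C}\pi_b,\qquad w(C)=\sum_{b\in C}\pi_b,\qquad I_C=\{i\in I:B_i\subseteq C\},$$
$$E_C=\Big\{x\in\mathbb R^C:\sum_bx_b=0\Big\},$$
$$\Lambda_{C,a}=\{x\in E_C:x_b\in\pi_b\mathbb Z\text{ for all }b\ne a\},\qquad \Lambda_C=\{x\in\Lambda_{C,a}:x_a\in\pi_a\mathbb Z\}.$$
Both lattices consist of integer vectors, and $\pi_a\Lambda_{C,a}\subseteq\Lambda_C$.

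A polytope in a translate $H$ of $E_C$ *covers* a lattice $\Lambda\subseteq E_C$ if it meets $x+\Lambda$ for every $x\in H$. Write $Q\preceq Q'$ if $Q'$ contains a translate of $Q$. For polytopes parallel to $E_C$, covering then passes from $Q$ to $Q'$. A set *crosses* a partition if it meets at least two parts.

**Lemma 6.** For every family $I$ and integer $T\ge1$, there is a partition of $X$ crossed by at most $12\tau Tn$ of the sets $B_i$, such that each part $C$ has the following properties.

- (a) There is $I'_C\subseteq I_C$ with $|I'_C|\le12\tau T\,w(C)$ such that $\frac1TP(I'_C)$ covers $\Lambda_{C,a}$ for every $a\in C$.
- (b) If $|F|\le T\pi_C$, then $\frac12P(I_C)\preceq P(I_C\setminus F)$.

*Proof.* **The partition.** Put $K=4\tau T$ and start with the single part $X$. Suppose a part $C$ has a partition $\mathcal Q$ crossed by fewer than $3K(\sum_{D\in\mathcal Q}\pi_D-\pi_C)$ members of $I_C$. Then replace $C$ by the parts of $\mathcal Q$, and repeat. These bounds telescope, so at most $3Kn$ sets cross the final partition.

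Fix a final part $C$. If $|C|=1$, both claims are trivial. Otherwise choose $a_0\in C$ with period $\pi_C$. Every partition $\mathcal Q$ of $C$ is crossed by at least
$$3K\sum_{D\in\mathcal Q,\ a_0\notin D}\pi_D\tag{5}$$
members of $I_C$.

**Trimming the sets to edges.** For $q=1,2,4,\dots$, let $C_q=\{b\in C\setminus\{a_0\}:\pi_b\ge q\}$. For $i\in I_C$, let $\mathcal E_i$ be a separate copy of the edge set of the complete graph on $B_i$. On $\biguplus_i\mathcal E_i$ take the following matroids:

- $K\pi_C$ copies of the graphic matroid on $C$;
- for each nonempty $C_q$, $Kq$ copies of the graphic matroid obtained by identifying $C\setminus C_q$ to one vertex $\star$.

A choice of one spanning tree for each copy has in total
$$N=K\pi_C(|C|-1)+\sum_qKq|C_q|\le3Kw(C)$$
edges.

Consider $I'$ and $F$ in (2), and let $\mathcal Q$ be the partition of $C$ into the connected components of $F$. In the first kind of matroid, $F$ has rank $|C|-|\mathcal Q|$. In the second kind, its rank is $|C_q|$ minus the number of parts contained in $C_q$. Therefore
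$$\sum_hr_h(F)=N-K\sum_{D\in\mathcal Q,\ a_0\notin D}\Big(\pi_C+\sum_{q\le\pi_D}q\Big)\ge N-3K\sum_{D\in\mathcal Q,\ a_0\notin D}\pi_D.$$
Each set crossing $\mathcal Q$ contributes at least 1 to the first two terms of (2). By (5), the minimum in (2) is at least $N$.

So the spanning trees can be chosen disjoint, using in total at most one edge from each $\mathcal E_i$. Let $I'_C$ be the set of $N$ indices used. Let $G_0$ be the union of the trees of the first kind, and $G_q$ the union of those for $C_q$, all viewed as multigraphs on $C$. Then
$$\frac1{2T}\Phi(G_0)+\sum_q\frac1{2T}\Phi(G_q)\preceq\frac1TP(I'_C).\tag{6}$$
Since $G_0$ contains at least $4T\pi_C$ disjoint spanning trees,
$$2\pi_C(e_b-e_{b'})\in\frac1{2T}\Phi(G_0)\qquad(b,b'\in C).\tag{7}$$

**Proof of (a).** After the identification, $G_q$ is $Kq$-edge-connected. So it has a spanning tree containing at most a $1/(4Tq)$ fraction of each cut. Take a closed walk from $\star$ that traverses each edge of this tree twice. List $C_q\setminus C_{2q}$ as $b_1,\dots,b_m$ in order of first visit, and put $b_{m+1}=\star$.

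The path $b_1\dots b_{m+1}$ crosses each cut at most twice as often as the tree does. By the flow criterion, $\frac1{2T}\Phi(G_q)$ contains, for any $t_1,\dots,t_m\in[-q,q]$, a vector that agrees on $C_q$ with
$$\sum_ht_h(e_{b_h}-e_{b_{h+1}}).$$
This vector vanishes on $C_{2q}$. Since $\pi_{b_h}<2q$, choosing $t_1,t_2,\dots$ in turn gives its coordinates $b_1,\dots,b_m$ any prescribed real residues modulo their periods.

Now let $x\in E_C$ and $a\in C$. Subtract one such vector for each $q$, in decreasing order of $q$, to make every coordinate other than $a_0$ a multiple of its period. If $a\ne a_0$, use (7) to subtract a multiple of $e_{a_0}-e_a$ that corrects the coordinate $a_0$. The remainder lies in $\Lambda_{C,a}$. By (6), this proves (a).

**Proof of (b).** We may assume $F\subseteq I_C$. By (6) and (7), $2T\pi_C\Delta(C)\preceq P(I_C)$. As $P(F)\subseteq|F|\Delta(C)$, we get $P(F)\preceq\frac12P(I_C)$. Hence
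$$\tfrac12P(I_C)+P(F)\preceq P(I_C)=P(I_C\setminus F)+P(F).$$
Comparing support functions, we may cancel $P(F)$. ∎

**Corollary 7.** Let $T\geq1$ be an integer, and suppose each $B_i$, $i\in I$, contains a counter of period at most $T$. Then there is $I^*\subseteq I$ with $|I^*|\le24\tau Tn$ such that $R(I^*)$ is invariant under translation by $e_b-e_{b'}$ whenever $i\in I\setminus I^*$ and $b,b'\in B_i$.

*Proof.* Apply Lemma 6, and let $I^*$ consist of the crossing indices and all the sets $I'_C$. If $i\notin I^*$, then $B_i$ lies in a part $C$, which contains some $a$ with $\pi_a\le T$. By (a), the polytope $\frac{\pi_a}TP(I'_C)$ covers $\pi_a\Lambda_{C,a}$. So $P(I'_C)$ covers $\Lambda_C$. Consequently $R(I'_C)$ is invariant under every integer vector of $E_C$, and so is $R(I^*)$. ∎

## 6. Critical families with small counters

Call a counter *small* if its period is at most $\sqrt n$, and *large* otherwise. There are fewer than $\sqrt n$ large counters.

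**Proposition 8.** A critical family $J$ in which every set contains a small counter has $O(\tau n^{3/2})$ members.

*Proof.* Choose a small counter in each set and call it the *root* of that index. For each root $a$, choose an index $j_a$ with root $a$, and let $g_a$ be its witness. Thus
$$\text{no assignment equivalent to }g_a\text{ uses }a.\tag{8}$$
Let $F_a$ consist of $j_a$ and the indices that $g_a$ sends to slots. Then $|F_a|\le n$.

Let $J_a$ be the set of indices other than $j_a$ with root $a$. The *target* of $i\in J_a$ is $g_a(i)$. There are at most $n$ roots, so it suffices to bound $\sum_a|J_a|$.

**Step 1: large targets.** For $I\subseteq J$ and a large counter $z$, let $k_I(z)$ be the least $k\ge1$ such that $R(I)$ is invariant under $ke_z$. This number does not increase when $I$ grows. Put
$$\kappa(z)=\max_{D\subseteq J,\ |D|\le3n}k_{J\setminus D}(z),$$
and let $D_z$ attain the maximum. The union $D^*$ of the sets $D_z$ has at most $3n^{3/2}$ elements.

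Apply Corollary 7 to $J\setminus D^*$ with $T=\lfloor\sqrt n\rfloor$. Suppose $i\in J_a\setminus(D^*\cup I^*)$ has a large target $z$. Then $R(I^*)$ is invariant under $e_z-e_a$, and hence under $\pi_ae_z$. Since $I^*\subseteq J\setminus D_z$, we obtain $\kappa(z)\le\pi_a$.

We claim that fewer than $2\pi_a\sqrt n$ indices of $J_a$ have a large target $z$ with $\kappa(z)\le\pi_a$. Otherwise take a set $Y$ of $\lceil2\pi_a\sqrt n\rceil\le2n$ such indices, and put $I=J\setminus(F_a\cup Y)$. Then $k_I(z)\le\pi_a$ for each of their targets $z$.

For each $z$, split the indices of $Y$ with target $z$ into blocks of size $k_I(z)$ and a smaller remainder. The remainders contain at most $\pi_a\sqrt n$ indices in total. So there are at least $\sqrt n\ge\pi_a$ blocks.

Choose a nonempty set of blocks whose total size is divisible by $\pi_a$, and modify $g_a$ by sending these blocks to $a$. The residue vector changes by an integer combination of the vectors $k_I(z)e_z$. Since $g_a$ sends $I$ to counters, we can cancel this change by reassigning $I$. This contradicts (8) and proves the claim.

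The number of indices with large targets is thus at most
$$|D^*|+|I^*|+\sum_a2\pi_a\sqrt n=O(\tau n^{3/2}).$$

**Step 2: a bipartite graph for the other targets.** For each small counter $z$, split the indices of $J_a$ with target $z$ into blocks of size $\pi_z$ and a smaller remainder. In total $J_a$ has fewer than $\pi_a$ such blocks. Otherwise we could send to $a$ a nonempty set of blocks of total size divisible by $\pi_a$, contradicting (8). So over all roots, the blocks contain at most $\sum_a\pi_a\sqrt n\le n^{3/2}$ indices.

It remains to count the indices in these remainders and those whose targets are slots. Give each slot one *token*, and each small counter $z$ exactly $\pi_z$ tokens. There are at most $n$ tokens. Label each remaining index by a token of its target, using distinct tokens within each $J_a$.

The remaining indices are now the edges of a simple bipartite graph between roots and tokens. The set corresponding to an edge $at$ contains both $a$ and the owner of $t$.

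**Step 3: roots have few common neighbours.** Order the roots by nondecreasing period, breaking ties arbitrarily. Fix a root $a$. Let $I$ now be the set of indices in $J\setminus F_a$ whose root is earlier than $a$. Apply Corollary 7 to $I$ with $T=\pi_a$, obtaining a new set $I^*$. Call an edge *good* if it lies in $I\setminus I^*$.

A *bundle* consists of an earlier root $a'$ and $\pi_{a'}$ tokens $t$ such that $at$ is an edge and $a't$ is a good edge. We claim that there are no $\pi_a$ bundles with pairwise disjoint token sets.

Otherwise choose a nonempty collection of them whose total number of tokens is divisible by $\pi_a$. For each token $t$ of a chosen bundle with root $a'$, modify $g_a$ as follows:

- move the index $at$ from the owner of $t$ to $a$;
- move the index $a't$ from its current counter, say $b_t$, to the owner of $t$.

The result is an assignment using the same slots. Its residue vector has changed by
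$$\sum_t(e_a-e_{b_t})=\sum_t(e_a-e_{a'})+\sum_t(e_{a'}-e_{b_t}),$$
where $a'$ denotes the root of the bundle containing $t$. The first sum on the right vanishes modulo the periods. Each term of the second sum preserves $R(I^*)$, because $a'$ and $b_t$ both belong to the set of the good index $a't$.

No index of $I^*$ has been moved, and $g_a$ sends all of them to counters. So we can cancel the change by reassigning $I^*$. This contradicts (8) and proves the claim.

**Step 4: counting.** Take a maximal collection of bundles with disjoint token sets. It uses at most $\pi_a\sqrt n$ tokens. Let $N_a$ be the set of the other tokens adjacent to $a$.

By maximality, each earlier root $a'$ has fewer than $\pi_{a'}$ good edges into $N_a$. So the number of edges between $N_a$ and earlier roots is at most
$$n+|F_a|+|I^*|\le26\tau\pi_an.$$
Let $d_t$ be the number of roots $a$ with $t\in N_a$. Summing over $a$ gives
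$$\sum_t\binom{d_t}2\le26\tau n^2.$$
As there are at most $n$ tokens, Cauchy–Schwarz gives $\sum_td_t\le n+\sqrt{52\tau}\,n^{3/2}$. The bipartite graph has at most $\sum_td_t+\sum_a\pi_a\sqrt n=O(\tau n^{3/2})$ edges. ∎

## 7. Critical families with only large counters

**Proposition 9.** A critical family $I$ in which every $B_i$ is nonempty and consists of large counters has $O(\tau n^{3/2})$ members.

*Proof.* Discard the small counters, which occur in no set. Apply Lemma 6 with $T=1000\lceil\sqrt n\rceil$. Only $O(\tau n^{3/2})$ sets cross the partition. So it suffices to derive a contradiction from a part $C$ with
$$|I_C|>66\sqrt n\,w(C).\tag{9}$$

Write $P=P(I_C)$, $E=E_C$, $\Lambda=\Lambda_C$ and $\Lambda_a=\Lambda_{C,a}$. For $j\in I_C$, let $F_j$ consist of $j$ and the indices that the witness $g_j$ sends to slots. Put $Q_j=P(I_C\setminus F_j)$. Since $|F_j|\le n\le T\pi_C$, Lemma 6 gives
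$$\tfrac12P\preceq Q_j\preceq P,\qquad \tfrac1TP\text{ covers every }\Lambda_a.$$
Let $x^j\in Q_j$ be the count vector of $g_j$ on $I_C\setminus F_j$. Each point of $Q_j\cap(x^j+\Lambda)$ is integral and yields an assignment equivalent to $g_j$. Hence
$$\text{every point of }Q_j\cap(x^j+\Lambda)\text{ vanishes on }B_j.\tag{10}$$

If $|C|=1$, then (10) forces $I_C\subseteq F_j$, contrary to (9). So $d=|C|-1$ satisfies $1\le d<\sqrt n$. Since $\frac1TP$ covers a lattice, $P$ and all $Q_j$ have dimension $d$.

Give $E$ the norm with unit ball $P-P$. Then $[0,v]\preceq\|v\|P$ for every $v\in E$, and any two points of $Q_j$ are at distance at most 1.

**Step 1: $\Lambda$ has $d-1$ independent short vectors.** Fix $a\in C$. The translates of $\frac1TP$ by $\Lambda_a$ form a locally finite closed cover of a hyperplane, so their intersection graph is connected. Therefore $\Lambda_a$ is generated by its vectors of norm at most $1/T$. In particular, these vectors span $E$.

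Choose $w_1,\dots,w_d\in\Lambda$ successively, with $w_h$ a shortest vector outside the span of its predecessors. For $1\le k\le d$ and integers $s\geq1$, we claim that
$$\binom{k+s}s>n\quad\Longrightarrow\quad\|w_{d-k+1}\|\le 2s/T.\tag{11}$$
Take $k$ vectors of $\Lambda_a$ of norm at most $1/T$ that are linearly independent modulo the span of $w_1,\dots,w_{d-k}$. They have $\binom{k+s}s>\pi_a$ combinations with nonnegative integer coefficients of sum at most $s$. Two of these have the same $a$-coordinate modulo $\pi_a$. Their difference lies in $\Lambda$, is outside that span, and has norm at most $2s/T$. This proves (11).

Apply (11) with

- $s=\lceil2\sqrt n\rceil$ for $k=2$;
- $s=\lceil2n^{1/3}\rceil$ for $3\le k<3n^{1/6}$;
- $s=6$ for $k\ge3n^{1/6}$.

This gives
$$\sum_{h<d}\|w_h\|\le\frac{6\sqrt n+18\sqrt n+12d}{T}<\frac18.$$

**Step 2: the last vector is long.** Suppose $\|w_d\|\le1/8$. The parallelepiped $\sum_h[0,w_h]$ covers $\Lambda$, and for any $j\in I_C$,
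$$\sum_h[0,w_h]\preceq\tfrac14P\preceq\tfrac12Q_j.$$
Choose $a\in B_j$. Since $Q_j$ has dimension $d$ and lies in the nonnegative orthant, it contains a point $y$ with $y_a>0$. The subset $\frac12y+\frac12Q_j$ of $Q_j$ meets $x^j+\Lambda$, and all its points have positive $a$-coordinate. This contradicts (10).

So $\|w_d\|>1/8$. Let $\xi$ be a linear functional on $\mathbb R^C$ whose kernel within $E$ is the span of $w_1,\dots,w_{d-1}$. Then
$$v\in\Lambda,\ \|v\|\le\tfrac18\quad\Longrightarrow\quad\xi(v)=0.\tag{12}$$

**Step 3: choosing a witness.** For each $i\in I_C$, choose a *top* and a *bottom* in $B_i$, respectively maximizing and minimizing $b\mapsto\xi(e_b)$. Call $a$ a *popular top* if it is the top of at least $33\sqrt n\,\pi_a$ indices, and define popular bottoms likewise. By (9), some $j\in I_C$ has both a popular top and a popular bottom. Write $Q=Q_j$ and $x=x^j$.

Replacing $\xi$ by $-\xi$ exchanges tops and bottoms. So we may assume that $\xi(x)$ is at least the midpoint of the interval $\xi(Q)$. This interval has positive length. Let $a$ be the top of $j$.

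**Step 4: a move that decreases $\xi$.** Let $y$ minimize $\xi$ on $Q$, and put $Q'=\frac23y+\frac13Q\subseteq Q$. Then $\xi<\xi(x)$ on $Q'$, and $\frac16P\preceq Q'$.

The set $\frac6T(Q'-x)\subseteq E$ contains a translate of $\frac1TP$, so it contains some $v\in\Lambda_a$. This vector satisfies
$$\xi(v)<0,\qquad x+\tfrac T6v\in Q,\qquad\|v\|\le6/T.\tag{13}$$

**Step 5: moves into $a$.** Let $\mu_b$ be the number of indices in $I_C\setminus F_j$ that have top $a$ and are sent to $b$ by $g_j$. Then $\mu_a=0$. Since $n\le\sqrt n\,\pi_a$, we have $\sum_b\mu_b\ge32\sqrt n\,\pi_a$.

Form a list $u_1,\dots,u_m\in\Lambda_a$ containing $\lfloor\mu_b/(16\pi_b)\rfloor$ copies of $\pi_b(e_a-e_b)$ for each $b$. Then
$$nm\ge\sum_b\pi_b\Big\lfloor\frac{\mu_b}{16\pi_b}\Big\rfloor\ge2\sqrt n\,\pi_a-n\ge\sqrt n\,\pi_a,$$
so $m\ge\pi_a/\sqrt n$. The indices counted by the $\mu_b$ can all be moved to their top $a$. Therefore the sum $u$ of any sublist satisfies
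$$\xi(u)\ge0,\qquad x+16u\in Q,\qquad\|u\|\le\tfrac1{16}.\tag{14}$$

**Step 6: combining the moves.** Consider the vectors
$$u_1+\dots+u_k+tv\in\Lambda_a\qquad(0\le k\le m,\ \ 0\le t\le\lceil\sqrt n\rceil),$$
with $k$ and $t$ integers. There are more than $\pi_a$ pairs $(k,t)$, so two of them give the same $a$-coordinate modulo $\pi_a$. Subtracting, we obtain $u+tv\in\Lambda$, where $u$ is the sum of a sublist, $|t|\le\lceil\sqrt n\rceil$, and $t\ne0$ if the sublist is empty.

By (13) and (14), $\|u+tv\|\le\frac1{16}+\frac6{1000}<\frac18$. So (12) gives $\xi(u)+t\xi(v)=0$. Since $\xi(u)\ge0>\xi(v)$, it follows that $t\ge0$ and that the sublist is nonempty.

By (13), (14) and convexity, both $x+2u$ and $x+2tv$ lie in $Q$. The first has positive $a$-coordinate and the second has nonnegative $a$-coordinate. Their midpoint $x+u+tv$ thus lies in $Q\cap(x+\Lambda)$ and is positive at $a\in B_j$. This contradicts (10). ∎

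## 8. Completing the proof

*Proof of Theorem 5.* Split a critical family into three subfamilies: the sets with no counter, the sets with a small counter, and the rest. Each is critical. The first has at most $n+1$ members, because a witness maps all but one of them injectively to slots. Propositions 8 and 9 bound the other two. ∎

Together with Sections 3 and 4, this proves Theorem 1 and Corollary 2.

## References

1. M. Bozga, R. Iosif, F. Zuleger. Regular grammars for sets of graphs of tree-width 2. LICS 2025; arXiv:2408.01226.
2. M. Bozga, R. Iosif, F. Zuleger. Regular grammars as effective representations of recognizable sets of series-parallel graphs. arXiv:2604.24151, 2026.
3. A. Asadpour, M. Goemans, A. Mądry, S. Oveis Gharan, A. Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. *Operations Research* 65, 2017.
4. N. Anari, S. Oveis Gharan. Effective-resistance-reducing flows, spectrally thin trees, and asymmetric TSP. FOCS 2015.
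5. OpenAI. The strong thin tree conjecture. Preprint, September 2026, github.com/openai/math.
6. T. Kővári, V. T. Sós, P. Turán. On a problem of K. Zarankiewicz. *Colloquium Mathematicum* 3, 1954.
7. A. Frank, T. Király, M. Kriesell. On decomposing a hypergraph into $k$ connected sub-hypergraphs. *Discrete Applied Mathematics* 131, 2003.
8. L. Goddyn. Some open problems I like. Online problem list, 2004.
9. R. Kannan, L. Lovász. Covering minima and lattice-point-free convex bodies. *Annals of Mathematics* 128, 1988.
10. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.
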